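\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Entanglement spectra of a multiport beam splitter entangler with Gaussian input states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is derived for an entanglement spectrum to be producible by passive linear optics from any number of independent, pure or noisy, single-mode Gaussian states. The producible spectra form an explicit convex polytope. For an arbitrary Gaussian input the same polytope is an outer bound, and each of its points can be reached to within 3 dB per entangled pair.
\end{abstract}
\maketitle

\section{Introduction}

Mixing squeezed beams on beam splitters is the standard way to make entangled light. A classical input never gives an entangled output \cite{kim,wang0}, so it is natural to ask exactly which entanglement a given supply of squeezing can give.

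For two squeezed vacuum states the answer is known. Kim et al.\ \cite{kim} treated the 50:50 beam splitter, and Wang \cite{wang} obtained the output entanglement for any transmission and any phases, leaving mixed inputs open. Wolf, Eisert and Plenio \cite{wolf} allowed any Gaussian input and any number of modes. They decided when the output can have a non-positive partial transpose, and they found the largest negativity of a \emph{two-mode} subsystem. Later work showed that the output is separable in all the remaining cases \cite{lami}, studied the best entanglement of formation of two modes \cite{tserkis}, bounded the entanglement by the nonclassicality \cite{hertz}, and computed averages over random interferometers \cite{iosue}. The possible single-mode entropies are also known when the squeezing is unrestricted \cite{eisert}.

However, if each party receives several modes, the entanglement is no longer one number. It is a list of two-mode squeezing parameters, and these compete for the same input squeezing. None of the above results says which lists can occur. In this paper we determine all of them, for independent inputs with arbitrary squeezing and noise and for any numbers of modes on the two sides. We also show how far the answer extends to correlated mixed inputs.

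The inequalities that we find were discovered by Fomin, Fulton, Li and Poon \cite{fflp}, building on Refs.~\cite{lipoon,fulton}, for a linear problem: they relate the singular values of a symmetric matrix to those of an off-diagonal block. That theorem describes our pure state problem to first order in the squeezing. It turns out that the same inequalities are exact at any squeezing, and with noise. We use two ideas from those works, the doubling of index sets and an induction in which the target is enlarged until an inequality is saturated. A related classical problem, that of the canonical correlations of a positive matrix with given eigenvalues, was studied by Drury \cite{drury}.

Consider $n$ modes with quadratures $\hat R=(\hat x_1,\dots,\hat x_n,\hat p_1,\dots,\hat p_n)^T$ and $[\hat R_j,\hat R_k]=i\Omega_{jk}$, where $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. First moments play no role. The covariance matrix $V$ obeys $V+i\Omega\ge0$ and equals $1$ for the vacuum. If $\lambda_1\le\lambda_2\le\dots\le\lambda_{2n}$ are its ordinary eigenvalues, the \emph{squeezing parameters} are
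\begin{equation}
r_i=\max\{0,-\tfrac12\ln\lambda_i\},\qquad r_i=0\ \text{ for } i>2n. \label{r}
\end{equation}
For a product of squeezed vacuum states these are the usual parameters in decreasing order.

A lossless interferometer acts as $V\to UVU^T$, with $U$ orthogonal and $U\Omega=\Omega U$. A \emph{passive network} may in addition take in vacuum modes and discard modes. Its output is
\begin{equation}
V'=L(V\oplus1)L^T,\qquad LL^T=1,\qquad L\Omega=\Omega L. \label{net}
\end{equation}
Party $A$ receives $m$ output modes and party $B$ receives $m'\ge m$.

Let $\widetilde\Omega$ be $\Omega$ with its sign reversed on the modes of $B$. Let $\tilde\nu_1\le\tilde\nu_2\le\dots$ be the symplectic eigenvalues of the partially transposed output, that is, of $V'$ with respect to $\widetilde\Omega$. At most $m$ of them are below 1 \cite{serafini}. We define the \emph{entanglement spectrum} $s=(s_1\ge\dots\ge s_m)$ by
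\begin{equation}
s_k=\max\{0,-\tfrac12\ln\tilde\nu_k\}. \label{s}
\end{equation}
A pure output is locally unitarily equivalent to $m$ two-mode squeezed states with parameters $s_k$, together with vacuum modes \cite{botero,giedke}. In that case $s$ fixes the state up to local unitaries, and the reduced state of $A$ has symplectic eigenvalues $\cosh2s_k$. For a mixed output, $s$ records all violations of the partial transposition criterion.

\section{Entanglement spectrum with squeezed vacuum states input}\label{pure}

All lists of real numbers below are in decreasing order, and $\le$ between two lists is meant entry by entry. To a set $I=\{i_1<\dots<i_l\}$ attach the partition $\mu(I)=(i_l-l,\dots,i_1-1)$. Three subsets $I,J,K$ of $\{1,\dots,d\}$ of the same size $l$, $1\le l\le d$, form a \emph{Horn triple} if the Littlewood--Richardson coefficient $c^{\mu(K)}_{\mu(I)\mu(J)}$ is positive. Examples are $(\{i\},\{j\},\{i+j-1\})$ and $I=J=K=\{1,\dots,l\}$. For lists $\alpha,\beta,\gamma$ of length $d$ we write $\gamma\preceq(\alpha,\beta)$ if
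\begin{equation}
\sum_{k\in K}\gamma_k\le\sum_{i\in I}\alpha_i+\sum_{j\in J}\beta_j\qquad\text{for all Horn triples.}\label{horn}
\end{equation}
We need four published facts, which rest on the solution of Horn's problem \cite{klyachko,kt}.

\begin{itemize}
\item[(F1)] $\gamma\preceq(\alpha,\beta)$ holds if and only if there are Hermitian matrices $H_1,H_2,C$ with eigenvalues $\alpha,\beta,\gamma$ and $C\le H_1+H_2$ \cite{fulton}. Equivalently, $H_1$ and $H_2$ can be chosen so that the eigenvalue list of $H_1+H_2$ is $\ge\gamma$.

\item[(F2)] If the eigenvalues of $H_1$, $H_2$ and $H_1+H_2$ give equality in (\ref{horn}) for a triple of size $l<d$, then $H_1$ and $H_2$ have a common invariant subspace of dimension $l$ (Theorem 5 of Ref.~\cite{survey}).

\item[(F3)] The lists $\alpha,\beta,\gamma$ are the eigenvalues of some Hermitian $H_1$, $H_2$, $H_1+H_2$ if and only if $e^\alpha,e^\beta,e^\gamma$ are the singular values of some real matrices $G_1$, $G_2$, $G_1G_2$ (Theorem 4.2 of Ref.~\cite{amw}; the complex case is due to Klyachko \cite{klyachko2}).

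\item[(F4)] If $(I,J,K)$ is a Horn triple, then so is $(F,F,G)$, where $F=\{2i-1:i\in I\}\cup\{2j:j\in J\}$ and $G=\{2k-1,2k:k\in K\}$ (Lemma 1.18 of Ref.~\cite{fflp}).
\end{itemize}

Two consequences will be used repeatedly. First, if $\alpha,\beta\ge0$, then $H_1+H_2\ge0$ in (F1). Writing $\gamma_+$ for the list with the negative entries replaced by zero, we get
\begin{equation}
\gamma\preceq(\alpha,\beta)\quad\Longrightarrow\quad\gamma_+\preceq(\alpha,\beta).\label{plus}
\end{equation}
Second, suppose that $\alpha,\beta,2\sigma$ are the eigenvalues of $H_1$, $H_2$, $H_1+H_2$. Apply (F3) to $-H_1,-H_2$ and put $X_1=G_1^TG_1$, $X_2=G_2G_2^T$. These are real positive matrices with
\begin{equation}
{\rm spec}\,X_1=e^{-2\alpha},\qquad{\rm spec}\,X_2=e^{-2\beta},\qquad{\rm spec}\,(X_1X_2)=e^{-4\sigma}.\label{X}
\end{equation}

Now let $r^{\rm o}=(r_1,r_3,\dots,r_{2m-1})$ and $r^{\rm e}=(r_2,r_4,\dots,r_{2m})$. Let $P(r)$ be the polytope of lists $s_1\ge\dots\ge s_m\ge0$ with $2s\preceq(r^{\rm o},r^{\rm e})$, that is,
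\begin{equation}
2\sum_{k\in K}s_k\le\sum_{i\in I}r_{2i-1}+\sum_{j\in J}r_{2j}\qquad\text{for all Horn triples in }\{1,\dots,m\}.\label{main}
\end{equation}

We first show that $s\in P(r)$ for \emph{every} Gaussian input and every passive network. By Cauchy interlacing in Eq.~(\ref{net}), the increasingly ordered eigenvalues of $V'$ satisfy $\lambda_i'\ge e^{-2r_i}$. Put
\begin{equation}
G_1=V'^{-1/2},\qquad G_2=\widetilde\Omega\,V'^{-1/2}.
\end{equation}
Since $\widetilde\Omega$ is orthogonal, the $i$th largest singular value of either matrix is at most $e^{r_i}$. By Williamson's theorem the singular values of $G_1G_2$ are the numbers $\tilde\nu_k^{-1}\equiv e^{2u_k}$, each taken twice. By (F3) and (F1), the logarithms of these three lists of singular values satisfy (\ref{horn}). For the triple $(F,F,G)$ of (F4) this gives
\begin{equation}
4\sum_{k\in K}u_k\le2\sum_{f\in F}r_f=2\sum_{i\in I}r_{2i-1}+2\sum_{j\in J}r_{2j}.
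\end{equation}
Hence $2(u_1,\dots,u_m)\preceq(r^{\rm o},r^{\rm e})$, and Eq.~(\ref{plus}) gives $s\in P(r)$.

Gaussian measurements on the discarded modes do not change this conclusion. The conditional covariance matrix is at least the Schur complement of the measured block. The inverse of that complement is a principal submatrix of the inverse of the total covariance matrix, so interlacing again gives $\lambda_i'\ge e^{-2r_i}$. (Monotonicity of this kind is known; see, e.g., Ref.~\cite{yadin}.)

For the converse we need the output of two multimode beams. Let two independent pure beams of $d$ modes each have covariance matrices $V_1$ and $V_2$. Mix them mode by mode on beam splitters of transmission $\cos^2\theta$, and send one port of each to $A$ and the other to $B$. Then $V_A=V_1\cos^2\theta+V_2\sin^2\theta$. Purity means $\Omega V_j\Omega=-V_j^{-1}$, so
\begin{equation}
-(\Omega V_A)^2=\cos^4\theta+\sin^4\theta+\cos^2\theta\sin^2\theta\,(Y+Y^{-1}),\qquad Y=V_1^{-1}V_2 .
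\end{equation}
The matrix $Y$ is symplectic and similar to a positive matrix, so its eigenvalues are $e^{\pm4\sigma_k}$ with $\sigma_k\ge0$. The eigenvalues of the left-hand side are $\cosh^22s_k$. Therefore
\begin{equation}
\sinh2s_k=|\sin2\theta|\,\sinh2\sigma_k,\qquad k=1,\dots,d.\label{bs}
\end{equation}
For $d=1$ we have $\cosh4\sigma=\cosh2r_1\cosh2r_2-\sinh2r_1\sinh2r_2\cos\Delta$, where $\Delta$ is twice the angle between the squeezed axes. Then $\cosh 2s$ is the quantity $\delta$ of Ref.~\cite{wang}.

Suppose that $\alpha,\beta,\sigma\ge0$ are as in Eq.~(\ref{X}). A real interferometer acts by the same orthogonal matrix on $\hat x$ and on $\hat p$. It therefore turns $x$-squeezed vacuum states with parameters $\alpha$ into the beam $V_1=X_1\oplus X_1^{-1}$. A second one turns $p$-squeezed vacuum states with parameters $\beta$ into $V_2=X_2^{-1}\oplus X_2$. For these beams $Y=(X_2X_1)^{-1}\oplus X_1X_2$, so Eq.~(\ref{bs}) holds with the given $\sigma$.

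We can now prove the following claim by induction on $d$. \emph{If $\alpha,\beta,s\ge0$ have length $d$ and $2s\preceq(\alpha,\beta)$, then $s$ is produced from squeezed vacuum states with parameters $\alpha$ and $\beta$ by phase shifters, one real interferometer on each of the two groups, and one layer of $d$ beam splitters between the groups.}

If $s=0$ we do not mix the groups. Otherwise define the list $\sigma(t)$ by
\begin{equation}
\sinh2\sigma_k(t)=t\,\sinh2s_k,\qquad t\ge1.
\end{equation}
It is continuous in $t$, with $\sigma(1)=s$ and $\sigma_1(t)\to\infty$. So there is a largest $t$ with $2\sigma(t)\preceq(\alpha,\beta)$, and at this $t$ one of the inequalities (\ref{horn}) is an equality. Write $\sigma=\sigma(t)$. By (F1) there are $H_1,H_2$ with eigenvalues $\alpha,\beta$ whose sum has eigenvalues $\gamma\ge2\sigma$. Since $\gamma$ also obeys (\ref{horn}), it saturates the same inequality. There are two cases.

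(i) The saturated triple has size $d$, as it must when $d=1$. Then $\gamma$ and $2\sigma$ have the same sum, so $\gamma=2\sigma$. The two beams constructed above, mixed with $\sin2\theta=1/t$, give exactly $s$ by Eq.~(\ref{bs}).

(ii) The saturated triple has size less than $d$. By (F2), $H_1$ and $H_2$ split simultaneously into two smaller blocks. This divides each of $\alpha,\beta,\gamma$ into two sublists. Divide $s$ by putting $s_k$ in the block that contains $\gamma_k$. Since $2s_k\le\gamma_k$, (F1) shows that each block satisfies the hypothesis of the claim. The two circuits given by the induction hypothesis, placed side by side, produce $s$. This proves the claim.

We apply the claim with $d=m$, $\alpha=r^{\rm o}$ and $\beta=r^{\rm e}$, and send the other $m'-m$ inputs directly to $B$. Every pure Gaussian state can be brought to a product of squeezed vacuum states by a lossless interferometer \cite{braunstein}. We have arrived at our main result.

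\medskip\noindent
{\bf Result 1.} \emph{Let the input be a pure Gaussian state of $m+m'$ modes with squeezing parameters $r$. A lossless interferometer can produce the entanglement spectrum $s$ if and only if $s\in P(r)$, i.e., if and only if Eq.~(\ref{main}) holds. For squeezed vacuum states input, phase shifters, two real $m$-port interferometers and one layer of $m$ beam splitters always suffice. Vacuum ancillas, discarding and Gaussian measurements give no further spectra.}
\medskip

In particular, the set of spectra is convex, and it does not depend on $m'$ or on the $r_i$ with $i>2m$. The long list (\ref{main}) need not be checked term by term. The eigenvalues $\gamma$ of $H_1+H_2$ are characterized by the existence of a hive \cite{kt}, so by (F1) the test $s\in P(r)$ is a linear program with $O(m^2)$ variables and constraints.

For $m=1$, Eq.~(\ref{main}) is $2s_1\le r_1+r_2$, which is the optimum of Refs.~\cite{kim,wang,wolf}. For $m=2$ the complete list is
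\begin{equation}
2s_1\le r_1+r_2,\qquad2s_2\le\min\{r_1+r_4,\ r_2+r_3\},\qquad2(s_1+s_2)\le r_1+r_2+r_3+r_4 .
\end{equation}
Using the two-mode results on separate pairs of inputs does not fill this region. Take the parameters $(r,r,0,0)$. Separate pairs give either $s_2=0$ or $s_1\le r/2$. Now take $X_1={\rm diag}(e^{-2r},1)$, let $X_2$ be the same matrix rotated by an angle $\phi$, and set $\theta=\pi/4$. The determinant and trace of $X_1X_2$ give
\begin{equation}
s_1+s_2=r,\qquad\sinh(s_1-s_2)=|\cos\phi|\sinh r .
\end{equation}
This is the whole edge from $(r,0)$ to $(r/2,r/2)$, of which separate pairs reach only the end points.

Any optimization of the output entanglement is now an optimization over $P(r)$. We give two examples. The entropy of entanglement is $E=\sum_kf(s_k)$, with $f(s)=\cosh^2s\ln\cosh^2s-\sinh^2s\ln\sinh^2s$. The function $f$ is increasing. It is also convex, since $f''=4(y^{-1}{\rm artanh}\,y-1)>0$ with $y=1/\cosh2s$. The triples $I=J=K=\{1,\dots,l\}$ say that $s$ is weakly majorized by the list $(r_{2k-1}+r_{2k})/2$. (These particular inequalities also follow from Ref.~\cite{bhatia}.) Hence
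\begin{equation}
E_{\max}=\sum_{k=1}^mf\Big(\frac{r_{2k-1}+r_{2k}}2\Big),
\end{equation}
and the maximum is attained by mixing neighbouring inputs on 50:50 beam splitters.

If instead one wants $l\le m$ identical two-mode squeezed states, their largest possible parameter is
\begin{equation}
s_{\max}=\frac12\min_{1\le i\le l}\,(r_i+r_{2l+1-i}).
\end{equation}
The upper bound comes from the triples $(\{i\},\{l+1-i\},\{l\})$. It is attained by mixing input $i$ with input $2l+1-i$ and adjusting each transmission according to Eq.~(\ref{bs}).

\section{Entanglement spectrum with mixed Gaussian states input}

The bound $s\in P(r)$ was proved above for all Gaussian inputs, so only attainability remains. Equation (\ref{bs}) is not available now, because an unbalanced beam splitter mixes in the excess noise of the antisqueezed quadratures. We therefore keep the entangling beam splitters balanced and use attenuators.

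Append $2m$ vacuum modes to the input. Choose orthonormal eigenvectors $w_1,\dots,w_{2m}$ of $V\oplus1$ with eigenvalues $e^{-2r_i}$. When $r_i=0$, take for $w_i$ the $x$ direction of the $i$th added mode. Define
\begin{equation}
\Lambda={\rm diag}(e^{-2r_i}),\qquad\Theta_{ij}=w_i^T\Omega w_j,\qquad\kappa=\|\Lambda^{-1/2}\Theta\Lambda^{-1/2}\| ,\label{kappa}
\end{equation}
with the operator norm. The uncertainty relation gives $\Lambda\pm i\Theta\ge0$, so $0\le\kappa\le1$. We have $\kappa=0$ exactly when the quadratures $w_i^T\hat R$ commute. For independent single-mode inputs the $w_i$ can be taken on different modes, because one mode has at most one eigenvalue below 1. Then $\kappa=0$, whatever the noise.

The first step is to move these quadratures into separate modes. Write $w_i=(\xi_i,\eta_i)$ and $\hat c_i=\sum_j(\xi_{ij}-i\eta_{ij})\hat a_j$, where $\hat a_j=(\hat x_j+i\hat p_j)/\sqrt2$. Then
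\begin{equation}
(\hat c_i+\hat c_i^\dagger)/\sqrt2=w_i^T\hat R,\qquad[\hat c_i,\hat c_j^\dagger]=(1+i\Theta)_{ij}.
\end{equation}
Let $M=(1+\kappa\Lambda)^{-1/2}$. Since $i\Theta\le\kappa\Lambda$, the matrix $N=[1-M(1+i\Theta)M]^{1/2}$ exists. With fresh vacuum modes $\hat v_j$, the operators
\begin{equation}
\hat b_i=M_{ii}\,\hat c_i+\sum_jN_{ij}\hat v_j,\qquad i=1,\dots,2m,
\end{equation}
satisfy $[\hat b_i,\hat b_j^\dagger]=\delta_{ij}$. They are therefore output modes of a passive network. The covariance matrix of their $x$ quadratures is $M\Lambda M+{\rm Re}\,N^2=M\Lambda M+1-M^2$. This matrix is diagonal, with entries $e^{-2\bar r_i}$, where
\begin{equation}
e^{2\bar r_i}=\frac{e^{2r_i}+\kappa}{1+\kappa},\qquad\bar r_i\ge0,\qquad\bar r_i\ge r_i-\tfrac12\ln(1+\kappa).\label{rbar}
\end{equation}

The second step is to match a target $s\in P(\bar r)$. By (F1) there are $H_1,H_2\ge0$ with eigenvalues $\bar r^{\rm o},\bar r^{\rm e}$, and $C$ with eigenvalues $2s$, such that $0\le C\le H_1+H_2$. The matrix $Z=C^{1/2}(H_1+H_2)^{-1/2}$, with the inverse taken on the support, is a contraction, and
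\begin{equation}
C=ZH_1Z^\dagger+ZH_2Z^\dagger .
\end{equation}
The eigenvalues $\alpha,\beta$ of the two terms obey $0\le\alpha\le\bar r^{\rm o}$ and $0\le\beta\le\bar r^{\rm e}$. An attenuator can move a squeezed variance to any value between itself and 1. So we can attenuate the odd modes $\hat b_i$ to $x$ variances $e^{-2\alpha}$ and the even ones to $x$ variances $e^{-2\beta}$. Real interferometers then give the two groups the $x$ covariance matrices $X_1$ and $X_2$ of Eq.~(\ref{X}), with $\sigma=s$. Finally we shift the phase of the even group by $\pi/2$. Denote the quadrature vectors of the two groups by $(\hat x_{\rm o},\hat p_{\rm o})$ and $(\hat x_{\rm e},\hat p_{\rm e})$. At this point $(\hat x_{\rm o},\hat p_{\rm e})$ has covariance matrix $X_1\oplus X_2$.

The third step is to mix the groups on 50:50 beam splitters, giving $B$ another $m'-m$ vacuum modes. In terms of the outputs,
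\begin{equation}
\hat x_{\rm o}=\frac{\hat x_A-\hat x_B}{\sqrt2},\quad
\hat p_{\rm e}=\frac{\hat p_A+\hat p_B}{\sqrt2},\quad
\hat x_{\rm e}=\frac{\hat x_A+\hat x_B}{\sqrt2},\quad
\hat p_{\rm o}=\frac{\hat p_A-\hat p_B}{\sqrt2}.
\end{equation}
With respect to $\widetilde\Omega$, the canonical pairs are $(\hat x_{\rm o},\hat p_{\rm e})$ and $(\hat x_{\rm e},\hat p_{\rm o})$. The symplectic eigenvalues of the block $X_1\oplus X_2$ are the square roots of the eigenvalues of $X_1X_2$, namely $e^{-2s_k}$.

For $t>0$, Williamson's theorem shows that the number of non-positive eigenvalues of $V'+it\widetilde\Omega$ is the number of $\tilde\nu_k\le t$. This number cannot increase when the form is restricted to a subspace. Restricting to $(\hat x_{\rm o},\hat p_{\rm e})$ gives $\tilde\nu_k\le e^{-2s_k}$. So the output spectrum is at least $s$.

If $\kappa=0$, it is exactly $s$. In this case $\bar r=r$ and $\hat b_i=\hat c_i$. The $w_i$ are eigenvectors and are orthogonal to every $\Omega w_j$, so the modes $\hat b_i$ have no $x$--$p$ correlations. By the uncertainty relation their $p$ covariance matrix is at least $\Lambda^{-1}\ge1$. Attenuators and real interferometers preserve both the absence of correlations and the lower bound 1. Hence $(\hat x_{\rm e},\hat p_{\rm o})$ is uncorrelated with $(\hat x_{\rm o},\hat p_{\rm e})$ and has covariance matrix at least 1. It contributes no $\tilde\nu_k$ below 1.

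For general $\kappa$, let $s\in P(r)$. By Eq.~(\ref{rbar}), the list $2s_k-\ln(1+\kappa)$ is $\preceq(\bar r^{\rm o},\bar r^{\rm e})$. By Eq.~(\ref{plus}), the positive part of $s_k-\frac12\ln(1+\kappa)$ then lies in $P(\bar r)$, and we can use it as the target. Collecting these facts gives the second result.

\medskip\noindent
{\bf Result 2.} \emph{Let the input be any Gaussian state, with $r$ and $\kappa\le1$ given by Eqs.~(\ref{r}) and (\ref{kappa}). Every passive network gives a spectrum in $P(r)$. If $\kappa=0$, in particular for independent single-mode Gaussian inputs of any purity, the spectra produced by passive networks are exactly the points of $P(r)$. In general, for every $s\in P(r)$ there is a passive network whose spectrum $s'$ satisfies}
\begin{equation}
s_k'\ge s_k-\tfrac12\ln(1+\kappa)\ge s_k-\tfrac12\ln2\qquad\text{for all }k.\label{3db}
\end{equation}

In terms of the variances $e^{-2s_k}$ the shortfall is at most a factor 2, or 3 dB, independently of the number of modes, the squeezing and the noise.

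Some shortfall is unavoidable for correlated inputs when $m\ge2$. To see this, let $V_0$ be a product of $2m$ modes with $x$ variances $\lambda_1<\dots<\lambda_{2m}<1$ and $p$ variances larger than $1/\lambda_i$. Obtain $V$ from $V_0$ by rotating each plane $(x_{2k-1},p_{2k})$ through an angle $\epsilon_k$, where the $\epsilon_k>0$ are distinct and small. Since $V_0+i\Omega>0$, the matrix $V$ is a valid covariance matrix. It has the same eigenvalues as $V_0$. Its matrix $\Theta$ is a direct sum of $2\times2$ blocks $\pm\sin\epsilon_k\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on the index pairs $(2k-1,2k)$.

Suppose that a network (\ref{net}) acting on $V$ gives a spectrum on the face
\begin{equation}
2\sum_{k=1}^ms_k=\sum_{i=1}^{2m}r_i .\label{face}
\end{equation}
Then $s_m>0$ by Eq.~(\ref{main}), so $\prod_{k\le m}\tilde\nu_k^2=\prod_{i\le2m}\lambda_i$. By Williamson's theorem there is a real matrix $S$ with $2m$ columns such that $S^T\widetilde\Omega S$ is the standard form and $S^TV'S$ is diagonal, with entries $\tilde\nu_1,\dots,\tilde\nu_m$ each taken twice. Write $L^TS=QD$, where $Q$ has orthonormal columns and $D$ is invertible. The matrix $\Omega'=L^T\widetilde\Omega L$ is an antisymmetric contraction that commutes with $\Omega$. With $T=Q^T\Omega'Q$, taking determinants gives
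\begin{equation}
\prod_{k\le m}\tilde\nu_k^2=\frac{\det[Q^T(V\oplus1)Q]}{\det T}.
\end{equation}
The numerator is at least $\prod_{i\le2m}\lambda_i$ by interlacing, and $0<\det T\le1$. So both bounds must be equalities.

The remaining eigenvalues of $V\oplus1$ exceed $\lambda_{2m}$. The first equality therefore forces the columns of $Q$ to span the same space as the $w_i$, and we may take $Q=(w_1,\dots,w_{2m})$. The second forces $T$ to be orthogonal, whence $\Omega'Q=QT$. It follows that
\begin{equation}
\Theta T=Q^T\Omega\Omega'Q=Q^T\Omega'\Omega Q=T\Theta .
\end{equation}
The $\sin^2\epsilon_k$ are distinct, so $T$ preserves each index pair $(2k-1,2k)$ and equals $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ on it. The $\tilde\nu_k$, $k\le m$, are the symplectic eigenvalues of $\Lambda$ with respect to $T$. Hence $2s_k=r_{2k-1}+r_{2k}$ for all $k$.

Thus at most one point of the face (\ref{face}) can be produced from $V$. The whole face can be produced from $V_0$, and it contains other points, such as the one with $2s_1=r_1+r_3$ and $2s_2=r_2+r_4$. So no condition on the eigenvalues of the covariance matrix alone can be both necessary and sufficient for all mixed inputs.

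\section{Concluding remark}

We have found all entanglement spectra that passive linear optics can produce from pure Gaussian states or from independent noisy Gaussian modes. They are the points of the polytope (\ref{main}), whose one-dimensional case is the two-mode optimum of Refs.~\cite{kim,wang,wolf}. For an arbitrary Gaussian input the polytope is correct to within 3 dB per pair, although it is not always filled.

Some questions remain. We have not determined the exact set of spectra for correlated mixed inputs, nor the best constant in Eq.~(\ref{3db}). Our construction for noisy inputs uses attenuators, and we do not know whether a lossless interferometer would do when there are $m+m'$ inputs, all of them squeezed.

\end{document}
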